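# The growth rates of Stanley sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Stanley sequence is obtained from a finite set by greedily adding larger integers while avoiding three-term arithmetic progressions. The Odlyzko–Stanley dichotomy conjecture asserts that its $n$th term has order $n^{\log_2 3}$ or $n^2/\log n$. We disprove this. Every sufficiently regular, easily computed function between $\sqrt x$ and $x\exp(-C\sqrt{\log x})$ is, up to constant factors, the counting function of a Stanley sequence. Thus Moy's lower bound has the correct order, and the greedy algorithm can reach Behrend-type density, which answers a question of Erdős, Lev, Rauzy, Sándor and Sárközy. We also determine exactly which real numbers are growth exponents, and show that the growth type is undecidable.

## 1. Introduction

A set of integers is *3-free* if $x+z=2y$ holds in it only when $x=y=z$. Start from a finite 3-free set of nonnegative integers, the *seed*, and repeatedly append the least larger integer that keeps the set 3-free. The result is a *Stanley sequence* $S=\{a_0<a_1<\cdots\}$. We write $S(x)=|S\cap[0,x]|$.

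The central conjecture on these sequences originates with Odlyzko and Stanley [15]. It was formulated for general seeds by Rolnick [16, Conjecture 1.1] and by Moy and Rolnick [13]. In its weakest form it says that every Stanley sequence satisfies
$$a_n\asymp n^{\log_2 3}\quad\text{(Type 1)}\qquad\text{or}\qquad a_n\asymp n^2/\log n\quad\text{(Type 2)}.$$

### Previous results

- Many Type 1 sequences are known [13, 15, 16, 17]. To our knowledge, no Stanley sequence had been proved to have any other order of growth, including Type 2. Sothanaphan [18] gave numerical evidence against Type 2 growth for the seed $\{0,4\}$.
- Moy [12] proved $S(x)\ge(\sqrt2-o(1))\sqrt x$, solving Problem 1 of Erdős, Lev, Rauzy, Sándor and Sárközy [7]; see also [5]. It was not known whether the exponent $1/2$ is sharp.
- Problem 2 of [7] asks whether $S(x)\ll x^{\theta+\varepsilon}$ for some $\theta<1$. The known examples showed only that $\theta\ge\log_3 2$ is necessary [12, 13].

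### New results

Call a positive function $f$ *tame* if

- $f(x)/\sqrt x$ is eventually nondecreasing and $f(2x)=O(f(x))$; and
- an integer within $O(1)$ of $\log_2 f(2^k)$ can be computed from the binary expansion of $k$ in time $O(\sqrt k)$.

For all the explicit functions below, time polynomial in $\log k$ suffices.

**Theorem 1.** *There is an absolute constant $C_0$ with the following property. If $f$ is tame and $f(x)\le x\exp(-C_0\sqrt{\log x})$ for large $x$, then some Stanley sequence satisfies $S(x)\asymp f(x)$.*

**Corollary 2.** *There are Stanley sequences with each of the following behaviours:*

1. $a_n\asymp n^2$;
2. $a_n\asymp n^2/\log n$;
3. $a_n\asymp n^\alpha(\log n)^\beta$, *for any given rationals $\alpha\in(1,2)$ and $\beta$;*
4. $a_n\le n\exp(O(\sqrt{\log n}))$.

So the dichotomy is false. Part 1 shows that Moy's bound is sharp up to the constant. Part 2 shows that Type 2 growth occurs. Part 4 answers Problem 2 of [7] negatively, even if $\theta$ may depend on the seed. It matches Behrend's construction [1] up to the constant in the exponential.

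**Theorem 3.**

(a) *A real number $\alpha$ equals $\lim \log a_n/\log n$ for some Stanley sequence if and only if $1\le\alpha\le2$ and $\alpha$ is the limit of a computable sequence of rationals.*

(b) *No algorithm decides from the seed whether $a_n\asymp n^{\log_23}$ or $a_n\asymp n^2/\log n$, even when promised that one of the two holds.*

Our seeds are enormous. The results say nothing about two-element seeds such as $\{0,4\}$, the case originally considered in [15].

### Method and quoted results

A set *covers* $n$ if $n=2y-x$ for two of its elements $x<y$. Suppose a 3-free set $S\subseteq\mathbb N_0$ covers every $n\ge n_0$ outside $S$. Then $S$ is a Stanley sequence, and any initial segment reaching beyond $n_0$ is a seed. We construct such sets directly.

Section 2 places finitely many sets in different residue classes so that they interact only in prescribed ways. Section 3 uses this to run self-reproducing "programs" inside a Stanley sequence, which already gives $a_n\asymp n^2$. Sections 4 and 5 build a program that does arithmetic and outputs a 3-free set of prescribed size.

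Several ingredients have precedents. Jeż and Okhotin [10] encode systems of set equations in residue classes. Base-4 digit sets are used for covering problems by Chen [3] and by Csajbók and Nagy [4], who also use graphs of quadratic maps. Section 5 adapts the constructions of Behrend [1] and Moser [11].

The constructions rely on two published theorems. The second is needed only in Section 5.

**Theorem A** (Erdős–Heilbronn [6]). *If $q$ is prime, the subset sums of any $3\sqrt{6q}$ or more distinct nonzero residues modulo $q$ include every residue.*

**Theorem B** (Nepomnjaščiĭ [14]; for the arithmetic form see [2], [8] and [9, Chapter V]). *Suppose a relation on $\mathbb N_0$, with arguments written in a fixed base, is decidable simultaneously in polynomial time and work space $O(n^{2/3})$ on inputs of length $n$. Then it is rudimentary. That is, it is defined by a first-order formula in the relations $x+y=z$ and $xy=z$ in which every quantifier is bounded by a variable.*

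Such a formula defines the relation correctly on every initial segment of $\mathbb N_0$.

Throughout, $2X=\{2x:x\in X\}$, and $X\pm Y$ denotes a sumset or difference set.

## 2. Merging sets into one Stanley sequence

The key lemma realizes an arbitrary pattern of progressions among sets of residues, while covering all unused residues.

**Lemma 4.** *Let $V$ be finite. Let $\mathcal E$ be a set of ordered triples of distinct elements of $V$, closed under $(u,v,w)\mapsto(w,v,u)$. There are a modulus $M$ and nonempty finite sets $R_v\subset\mathbb N_0$, $v\in V$, with the following properties.*

(a) *Suppose $x\in R_u$, $y\in R_v$, $z\in R_w$ and $2y-x\equiv z\pmod M$. Then either $u=v=w$ and $x=y=z$, or $(u,v,w)\in\mathcal E$ and $2y-x=z$.*

(b) *If $(u,v,w)\in\mathcal E$, then $R_w\subseteq 2R_v-R_u$.*

(c) *Let $u_1,v_1,\dots,u_6,v_6\in V$ be distinct. Every residue class modulo $M$ that misses $\bigcup_w R_w$ meets some $2R_{v_j}-R_{u_j}$.*

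Taking $y=x$ in (a) shows that the $R_v$ are disjoint and that all their elements are incongruent modulo $M$.

*Proof.* Let $V=\{1,\dots,n\}$, $h_v=100^v$ and $L=3\cdot100^n$. The $h_v$ satisfy no nontrivial integer relation with coefficients less than $100$ in absolute value. Put
$$\mathcal B=\{2h_v-h_u-h_w:(u,v,w)\in V^3\setminus\mathcal E\}\subseteq[-L,L].$$
Then $0\in\mathcal B$, and $2h_v-h_u-h_w\notin\mathcal B$ when $(u,v,w)\in\mathcal E$. Let $q$ be a sufficiently large prime. Implied constants in this proof do not depend on $q$.

**Step 1: weights.** Let $\mathcal W$ be the set of integers in $[4L,20L]$ outside $6L+\mathcal B$, and let $s$ be their sum. We first show:
$$\text{for }K\ge2,\text{ the subset sums of }K\text{ copies of }\mathcal W\text{ include every integer in }[8L,Ks-8L].\tag{1}$$
By complementation it suffices to treat targets at most $Ks/2$. Reserve one copy of $\mathcal W$, and subtract other weights from the target until the remainder lies in $[8L,28L)$. This remainder is either a reserved weight, or $8L$ plus a different reserved weight. This proves (1).

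Take $K=\lfloor q/s\rfloor-1$ and $\Lambda=Ks$. Let $P$ be the set of subset sums of $K$ copies of $\mathcal W$. Then $P=\Lambda-P$, and the elements of $P$ below $8L$ are $0$ and the elements of $\mathcal W$ below $8L$.

Let $\lambda_1,\dots,\lambda_d$ consist of these $K$ copies together with the two weights $-6L$ and $2L-\Lambda$. Then $d\le q/100$, and every $\lambda_i$ is congruent modulo $q$ to an integer of size $O(1)$. The set of subset sums of the $\lambda_i$ is
$$E=P\cup(P-6L)\cup(2L-P)\cup(-4L-P).$$
Inspecting these four sets gives three facts.

- **(W1)** No nonempty subfamily of the $\lambda_i$ has its sum in $\mathcal B$.
- **(W2)** $E$ contains every integer of $[-q/2,q/2]$ outside $\mathcal B\cup(-4L-\mathcal B)$.
- **(W3)** Every element of $E$ has absolute value at most $\Lambda+4L<q-L$.

For (W2), use $P-6L$ for integers at least $-2L$, and $2L-P$ for the others.

**Step 2: the sets.** For $t\in Q=\{0,1,2,3\}^d$, put
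$$F(t)=\sum_{i:\ t_i\in\{0,3\}}\lambda_i .$$
The nonconstant progressions in $\{0,1,2,3\}$ are $012$, $123$, $210$ and $321$. Each digit is the last term of exactly one of them. In each, exactly one endpoint lies in $\{0,3\}$, and the middle term does not. Hence, if $x,y,z\in Q$ and $2y-x=z$, then
$$2F(y)-F(x)=F(z)-\sum_{i\in I}\lambda_i,\qquad I=\{i:x_i\ne z_i\}.\tag{2}$$
For each $z\in Q$, every $I\subseteq\{1,\dots,d\}$ occurs.

Put $c_i=(q-1)/2+i$ and $\mu_{d+1}=0$. Choose $\mu_d,\dots,\mu_1$ successively so that $7\mu_i-\mu_{i+1}\equiv c_i\pmod q$. Let $M=7^dq$, and define
$$\pi:\mathbb Z^d\times\mathbb Z\to\mathbb Z/7^d\times\mathbb Z/q\cong\mathbb Z/M,\qquad 
\pi(t,\eta)=\Big(\sum_i t_i7^{i-1},\ \eta+\sum_i\mu_it_i\Big).$$
Lift $\pi$ to a homomorphism $\tilde\pi:\mathbb Z^{d+1}\to\mathbb Z$ that is nonnegative on the generators, and set
$$R_v=\{\tilde\pi(t,h_v+F(t)):t\in Q\}.$$
We verify (a)–(c) for these sets. A common translation then makes them nonnegative and preserves (a)–(c).

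**Step 3: properties (a) and (b).** Suppose a congruence as in (a) comes from $x,y,z\in Q$. Its first coordinate reads $\sum(2y_i-x_i-z_i)7^{i-1}\equiv0\pmod{7^d}$. The coefficients lie in $[-6,6]$, so $2y-x=z$. By (2), the second coordinate reads
$$2h_v-h_u-h_w\equiv\sum_{i\in I}\lambda_i\pmod q.$$
By (W3) this is an equality. So the progression is exact in $\mathbb Z^{d+1}$, and hence in $\mathbb Z$. If $(u,v,w)\notin\mathcal E$, then (W1) gives $I=\emptyset$, so $x=y=z$ and $u=v=w$. This proves (a). Property (b) follows from (W2) and (2).

**Step 4: property (c).** Fix a residue that misses every $R_w$. Write its first coordinate as $\sum z_i7^{i-1}$ with $z_i\in\{-1,0,\dots,5\}$. Call position $i$ *exceptional* if $z_i\in\{-1,4,5\}$.

*Case 1: no position is exceptional.* The residue is $\pi(z,\eta+F(z))$, where $\eta\not\equiv h_w\pmod q$ for all $w$. Put $\sigma_j=2h_{v_j}-h_{u_j}$. By (2), it suffices to show that some $\sigma_j-\eta$ lies in $E$ modulo $q$.

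Suppose not. By (W2), each $\sigma_j-\eta$ is congruent to $\beta_j$ or to $-4L-\beta_j$ for some $\beta_j\in\mathcal B$. The $\sigma_j$ differ by at most $L$, so the same alternative holds for all $j$. Let $\epsilon=1$ for the first alternative and $\epsilon=-1$ for the second. Then $\theta=\sigma_j-\epsilon\beta_j$ is independent of $j$ modulo $q$. It is therefore independent of $j$ as an integer, and also as a formal combination of the $h_v$.

This combination involves at most five elements of $V$. Choose $j$ such that it involves neither $u_j$ nor $v_j$. Then $\beta_j=\epsilon(\sigma_j-\theta)$ has coefficient $2\epsilon$ at $v_j$ and coefficient $-\epsilon$ at $u_j$. A combination $2h_v-h_u-h_w$ with a coefficient $-2$ has only even coefficients, so $\epsilon=1$. It follows that $\beta_j=2h_{v_j}-h_{u_j}-h_w$ for some $w$. Then $\eta\equiv\theta=h_w$, a contradiction.

*Case 2: some position is exceptional.* We use only the pair $(u_1,v_1)$. Every integer in $[-3,6]$ has the form $2y_i-x_i$ with $x_i,y_i\in\{0,1,2,3\}$. So we may fix $x,y\in Q$ with $2y-x=z$. It suffices to vary $x,y$, keeping $\sum(2y_i-x_i)7^{i-1}$ fixed modulo $7^d$, so that
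$$\Phi=2F(y)-F(x)+\sum_i\mu_i(2y_i-x_i)$$
takes every value modulo $q$. There are two kinds of move.

- At a nonexceptional position $i$, switch between the two representations of $z_i$. This changes $\Phi$ by $\pm\lambda_i$.
- At an exceptional position $i$, replace $(z_i,z_{i+1})$ by $(z_i-7,z_{i+1}+1)$ if $z_i\in\{4,5\}$, and by $(z_i+7,z_{i+1}-1)$ if $z_i=-1$. Ignore the second entry when $i=d$. The new digits lie in $[-3,6]$, so we can rechoose $x,y$ at these positions. This changes $\Phi$ by $\pm c_i+O(1)$ modulo $q$.

Moves involving disjoint positions combine additively.

Suppose there are at most $q^{2/3}$ exceptional positions, and fix one of them, $i$. The nonexceptional positions other than $i+1$ carry at least $K-q^{2/3}-1$ copies of each element of $\mathcal W$. By (1), moves at these positions give $q-o(q)$ consecutive values of $\Phi$. The move at $i$ translates this interval by an amount in $[0.48q,0.52q]$. The two intervals cover $\mathbb Z/q$.

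Otherwise, at least $q^{2/3}/2$ exceptional positions have the same parity, and their moves are disjoint. Among the increments $\pm c_i+O(1)$, each residue occurs $O(1)$ times. So there are $\gg q^{2/3}$ distinct nonzero increments, and Theorem A finishes the proof. ∎

Given sets $S_v\subseteq\mathbb N_0$, call a triple $(u,v,w)$ *safe* if $(2S_v-S_u)\cap S_w=\emptyset$. This condition is symmetric in $u$ and $w$. Say that $(u,v)$ *$D$-covers* $z$ if $z=2y-x$ with $x\in S_u$, $y\in S_v$ and $y-x\ge D$.

**Proposition 5.** *For every finite $V$ and every $\mathcal E\subseteq V^3$ there are integers $M,D$ and disjoint nonempty finite sets $R_v\subset\mathbb N_0$, with all their elements incongruent modulo $M$, such that the following holds.*

*Let $S_v\subseteq\mathbb N_0$, $v\in V$, be 3-free sets for which all triples in $\mathcal E$ are safe. Suppose that for every $z\ge z_0$:*

(i) *whenever $z\notin S_w$, some $(u,v)$ with $(u,v,w)\in\mathcal E$ $D$-covers $z$;*

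(ii) *some single pair $(u,v)$ $D$-covers every integer in $[z-D,z+D]$.*

*Then $S=\bigcup_v(R_v+MS_v)$ is 3-free and covers every $n\ge Mz_0+D$ outside $S$. In particular, $S$ is a Stanley sequence.*

*Proof.* Replace each element of $V$ by twelve copies. Apply Lemma 4 to the triples of distinct copies lying over a triple of $\mathcal E$ or its reverse. Let $R_v$ be the union of the sets assigned to the copies of $v$. Put $R=\bigcup R_v$ and $D=2\max R+1$.

By Lemma 4(a), a nonconstant progression in $S$ gives either a nonconstant progression in one $S_v$ or a violation of safety. So $S$ is 3-free.

Let $n\ge Mz_0+D$ lie outside $S$. Suppose first that $n=r+Mz$ with $r\in R_w$. Then $z\notin S_w$. Choose $(u,v)$ by (i), and use Lemma 4(b) to write $r=2r_v-r_u$ with $r_u\in R_u$ and $r_v\in R_v$.

Suppose instead that the class of $n$ misses $R$. Choose $(u,v)$ by applying (ii) to $\lfloor n/M\rfloor$. Lemma 4(c), for six disjoint pairs of copies, gives $n=2r_v-r_u+Mz$ with $|z-\lfloor n/M\rfloor|\le D$.

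In both cases $z=2y-x$ with $x\in S_u$, $y\in S_v$ and $y-x\ge D$. Thus $n$ is covered by $r_u+Mx<r_v+My$. ∎

## 3. Programs

Fix an integer $B\ge2$ and put $N_k=B^k$.

A *family* is a sequence $X=(X_k)_{k\ge k_0}$ of 3-free sets of integers with $X_k\subseteq[-CN_k,CN_k]$ for some constant $C$. Its *successor* is the family $X^+=(X_{k+1})_{k\ge k_0}$. We often suppress the index $k$.

A *piece* made from families $X,Y$ is a sequence of sets $\pm X_k\pm2Y_k+cN_k$, where the signs and the integer $c$ do not depend on $k$.

A family $Z$ is *carved* by a collection of families if there is a set of pieces made from that collection whose union is $\mathbb Z\setminus Z_k$ for every $k$. This set of pieces, which may be infinite, is a *carving rule*.

A *program* is a finite list of families $X^1,\dots,X^t$, with a distinguished initial segment called the *core*, such that:

- **(P1)** each core family is carved by the core, and each later family is carved by the families before it;
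- **(P2)** the successor of each core family is on the list;
- **(P3)** some piece made from the list contains every integer of $[0,2N_k]$, for all $k$.

The *scheme* of a program consists of $B$, a common integer bound $C$, the lengths of the list and core, and the rules and choices witnessing (P1)–(P3). It includes neither $k_0$ nor the sets themselves.

**Proposition 6.** *Given a program, put $\tau_k=\sum_i|X_k^i|$. There are a Stanley sequence $S$ and a constant $C'$ such that, for $k\ge k_0$,*
$$S(C'N_k)\ge\tau_k,\qquad S(N_k)\le C'\sum_{k_0\le j\le k}\tau_j .\tag{3}$$
*For a fixed scheme, a seed of $S$ can be computed from $k_0$ and an algorithm listing the sets $X^i_k$.*

*Proof.* Insert $-X$ after each $X$ on the list. The result is a program in which every piece can be written as $2X^b-X^a+cN$.

Put $s=10CB^2$. Choose $T$ with $G=B^T\ge1000$, and let $P$ be a sufficiently large integer in terms of the scheme. Define
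$$V=\{(i,p,\kappa):1\le i\le t,\ \ P+3si\le p\le2BP,\ \ \kappa\in\mathbb Z/T\},$$
$$S_{(i,p,\kappa)}=\bigcup_{k\ge k_0,\ k\equiv\kappa\ (T)}(pN_k+X_k^i).$$
We call $pN_k+X^i_k$ the *block* at level $k$. It lies within $0.1\%$ of its *centre* $pN_k$.

Each $S_v$ is 3-free. Indeed, a progression $x<y<z$ has $z\le2y$, so $y$ and $z$ lie in one block. Then $x=2y-z$ lies in that block too, which is impossible.

Let $u=(a,p_u,\kappa')$ and $v=(b,p_v,\kappa')$, with $p_v/2\le p_u\le p_v$. Consider $2y-x$ with $x\in S_u$ and with $y\in S_v$ at level $j$. If $x$ has higher level, this number is negative. Otherwise it is of one of two kinds:

- a *direct* value, lying in $2X_j^b-X_j^a+(2p_v-p_u)N_j$, when $x$ has level $j$;
- a *stray* value, lying in $[1.99\,p_vN_j,\ 2.01\,p_vN_j]$, when $x$ has lower level.

Fix $w=(i,p,\kappa)$ and a large integer $z$. We verify the hypotheses of Proposition 5.

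**Condition (i) near a block.** Suppose $z\notin S_w$ and
$$|z-pN_k|\le7CBN_k\quad\text{for some }k\equiv\kappa\pmod T.\tag{4}$$
If $X^i$ is in the core and $p<2P$, put $(k',p')=(k-1,Bp)$ and use the carving rule of $(X^i)^+$. Otherwise put $(k',p')=(k,p)$ and use the carving rule of $X^i$.

Some piece $2X^b-X^a+cN$ of this rule contains $z-p'N_{k'}$ at level $k'$. By (4), $|c|\le7CB^2+3C\le s$. Take
$$u=(a,\ p'+c-2s,\ k'),\qquad v=(b,\ p'+c-s,\ k').$$
Both belong to $V$. Their middle entries lie in $[p'-3s,p']$, we have $p'\le 2BP$, and either $p'\ge2P$, or $p'=p$ and $a,b<i$.

The pair $(u,v)$ $N_{k'}$-covers $z$. At every level, its direct values are within $1\%$ of a centre of $S_w$, and they miss the block there by the carving rule. Its stray values are close to twice such a centre. Hence $(u,v,w)$ is safe.

**Condition (ii).** Choose $j$ with $2PN_j\le z<2BPN_j$. By (P3) there are $a,b$ and an integer $n$ such that $nN_j+2X^b_j-X^a_j$ contains every integer within $N_j/2$ of $z$. This set lies in
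$$I=[(n-3C)N_j,\ (n+3C)N_j].$$
For either choice $s'\in\{\lfloor n/10\rfloor,\lfloor n/5\rfloor\}$, put
$$u=(a,n-2s',j),\qquad v=(b,n-s',j).$$
These belong to $V$ because $P$ is large. The pair $N_j$-covers every integer within $N_j/2$ of $z$.

**Condition (i) away from the blocks.** Suppose (4) fails. We show that one of the two pairs just constructed forms a safe triple with $w$. The real set
$$\Omega=\bigcup_{k\in\mathbb Z,\ k\equiv\kappa\ (T)}[(p-C)N_k,\ (p+C)N_k]$$
contains $S_w$ and satisfies $G\Omega=\Omega$.

If $I$ met the $k$th interval of $\Omega$, then $(2P-6C)N_j\le(2BP+C)N_k$, so $N_j\le BN_k$. This would give $|z-pN_k|\le6CN_j+CN_k\le7CBN_k$, which is (4). Thus $I$ misses $\Omega$. By invariance, so do the direct values at all levels.

Up to powers of $G$, the stray values lie in $[1.78,1.82]\,nN_j$ for the first choice of $s'$, and in $[1.58,1.62]\,nN_j$ for the second. The set $\Omega$ cannot meet both intervals. So one choice is safe.

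**Conclusion.** Let $\mathcal E$ consist of all triples certified safe by these two arguments. It depends only on the scheme, and hence so do the $M,D,R_v$ of Proposition 5. We may take $z_0$ to be $N_{k_0}$ times a constant depending only on the scheme.

Proposition 5 now gives a Stanley sequence and an explicit seed. The sequence is a disjoint union of affine copies of the blocks. Each $X_k^i$ contributes at least one and at most boundedly many copies, all in $[N_k,C'N_k]$. This gives (3). ∎

### A Stanley sequence of quadratic growth

Take $B=4$ and
$$F_k=\Big\{\sum_{i<k}\epsilon_i4^i:\epsilon_i\in\{0,1\}\Big\},\qquad F^*=F\setminus\{0\},\qquad O=\{0\}.$$
These sets are 3-free. Every integer in $[0,N)$ is uniquely $x+2y$ with $x,y\in F$. Hence, for $\Gamma=\{0\}$ or $\{0,1\}$,
$$\mathbb Z\setminus(F+N\Gamma)=\bigcup_{c\in\Gamma}(F+2F^*+cN)\ \cup\ \bigcup_{c\notin\Gamma}(F+2F+cN).$$
This carves $F$ and $F^+$. Adding the piece $O+2O$ carves $F^*$ and $(F^*)^+$. Adding $F^*+2O$ to the rule for $F$ carves $O=O^+$. Finally, $F^++2F^+$ contains every integer in $[0,4N)$.

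So the core $F,F^*,O$, followed by the three successors, is a program with $\tau_k\asymp2^k$. Proposition 6 gives a Stanley sequence with $S(x)\asymp\sqrt x$, that is, $a_n\asymp n^2$. This already disproves the dichotomy.

## 4. A program that does arithmetic

### Modified digits

We first construct a numeration system with many 3-free sets of square-root size.

**Lemma 7.** *There are an odd base $b$ and integers $\hat a\in[0,b^3)$, for $0\le a<b$, with $\hat0=0$ and $\hat a\equiv a\pmod b$, such that the following holds.*

*For a finitely supported word $\omega=(\omega_j)_{j\ge0}$ of base-$b$ digits, put $\operatorname{val}(\omega)=\sum_j\hat\omega_jb^j$. Suppose $\operatorname{val}(x)+\operatorname{val}(z)=2\operatorname{val}(y)$, and let $j$ be the first position at which $x,y,z$ do not all agree. Then they also fail to agree at both $j+1$ and $j+2$.*

*Proof.* Let $b=p^9$, with $p$ odd and large. Colour $a\in[0,b)$ by the sum of the squares of its nine base-$p$ digits, together with the set of places where the digit exceeds $p/2$. There are $O(p^2)$ colours.

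In a monochromatic solution of $x+z\equiv2y\pmod b$, each digitwise second difference has absolute value less than $p$, so all of them vanish. The three digit vectors are then in progression on a sphere, so $x=y=z$.

Map the colours injectively to the smallest elements of the 3-free set $\bigcup_k F_k$, sending the colour of $0$ to $0$. This gives a function $\psi$ with values in $[0,K]$, where $K=O(p^4)$ and $\psi(0)=0$. It satisfies $\psi(x)+\psi(z)\ne2\psi(y)$ for every nonconstant solution of $x+z\equiv2y\pmod b$.

Take $p$ so large that $b>30K^2$. Put $H=4K+3$ and
$$\hat a=a+2\psi(a)b+H\psi(a)b^2 .$$

To verify the property we may assume $j=0$. Write $\alpha_i=x_i+z_i-2y_i$ and $\delta_i=\psi(x_i)+\psi(z_i)-2\psi(y_i)$. Then
$$\sum_i(\alpha_i+2\delta_ib+H\delta_ib^2)\,b^i=0.$$
Reducing modulo $b$ gives $\alpha_0=c_1b$ with $|c_1|\le1$. In particular $\delta_0\ne0$.

The next place gives $\alpha_1+c_1+2\delta_0=c_2b$. Since $0<|c_1+2\delta_0|<b$, we have $\alpha_1\ne0$ and $|c_2|\le2$.

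The place after that gives $\alpha_2+c_2+2\delta_1+H\delta_0\equiv0\pmod b$. Since $|c_2+2\delta_1|<H$, we have $0<|c_2+2\delta_1+H\delta_0|<b$. Hence $\alpha_2\ne0$. ∎

### Tracks and workspaces

Fix $b$ as in Lemma 7. Let $m\ge4$ be even and at least twice the number of variables in each formula used in Lemma 9 and Section 5. Those numbers depend only on $b$, so $m$ is an absolute constant. Put $B=b^m$, so that $N_k=b^{mk}$.

Position $mi+r$, where $0\le r<m$, is said to lie in *row* $i$ and on *track* $r$. For $a=\sum_i a_ib^i$ written in base $b$, define
$$[a]_r=\sum_i\hat a_i\,b^{mi+r}.$$
This does not depend on $k$. For a set $I$ of tracks, put
$$A_{r,k}=\{[a]_r:0\le a<b^k\},\qquad A_I=\sum_{r\in I}A_r,\qquad A_I^*=A_I\setminus\{0\}.$$

We use the following **unique representation property**. For any fixed $\epsilon_r\in\{1,2\}$, every integer has exactly one expression
$$\sum_{r=0}^{m-1}\epsilon_r[x_r]_r+cN_k,\qquad 0\le x_r<b^k,\quad c\in\mathbb Z.\tag{5}$$
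Indeed, if two tuples first differ at position $j$, their sums differ modulo $b^{j+1}$, because $b$ is odd. So the $N_k$ sums form a complete residue system.

Call a set $J$ of $m/2$ tracks *balanced* if neither $J$ nor its complement $J^c$ contains three cyclically consecutive tracks. By Lemma 7, $A_J$ is then 3-free. Its size is $\sqrt N$.

Any two tracks lie in a common balanced set. To see this, partition the cycle $\mathbb Z/m$ into adjacent pairs so that the two tracks lie in different pairs, and choose one track from each pair.

For balanced $J$, a finite set $\Gamma\subset\mathbb Z$, and $\{\epsilon,\epsilon'\}=\{1,2\}$, property (5) gives
$$\mathbb Z\setminus(\epsilon A_J+N\Gamma)=\bigcup_{c\in\mathbb Z}(\epsilon A_J+\epsilon'A^*_{J^c}+cN)\ \cup\ \bigcup_{c\notin\Gamma}(\epsilon A_J+\epsilon'O+cN).\tag{6}$$
Since $A_J^+=A_J+NA_{J,1}$, this carves $A_J$, $2A_J$, $A_J^+$ and $2A_J^+$. We call these families *workspaces*.

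### The core

The *code* of a relation $\rho\subseteq[0,b^k)^n$ on distinct tracks $r_1,\dots,r_n\in J$ is
$$\{2[x_1]_{r_1}+\dots+2[x_n]_{r_n}:(x_1,\dots,x_n)\in\rho\}\subseteq2A_J.$$

Fix an integer $e\ge0$, which will be the index of a Turing machine, and take $k_0$ with $b^{k_0}>\max(m,e)$. The *basic relations* on $[0,b^k)$ are
$$x=y,\qquad x+y=z,\qquad xy=z,\qquad x=c\ \ (0\le c\le m),\qquad x=e.$$

The core consists of the following families, for every balanced $J$:

- $A_J$ and $2A_J$;
- $O$ and $A_r$ for $r\in J$, together with their complements in $A_J$;
- all codes of basic relations on tracks of $J$, together with their complements in $2A_J$.

The core carves the workspaces by (6). If $X$ is contained in a workspace $W$, then
$$\mathbb Z\setminus X=(\mathbb Z\setminus W)\cup\big((W\setminus X)+2O\big).$$
So the core carves each of its members.

Call a family *available* if it can be reached from the core by finitely many carvings, each producing a subfamily of a workspace. Available families have size $O(\sqrt N)$. We have the following closure rule.

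> $(*)$ The intersection of a workspace $W$ with any finite Boolean combination of pieces made from available families is available.

Indeed, for pieces $\Pi_1,\Pi_2$, we carve $W\setminus(\Pi_1\cup\Pi_2)$ by adding them to the rule for $W$. Every available $X$ is itself the piece $X+2O$. The operation "neither–nor" generates all Boolean operations, which proves $(*)$.

In particular, $A_r^+=A_r+NA_{r,1}$ is available.

**Lemma 8.** *Fix a balanced $J$, and take as universe either $[0,b^k)$ or $[0,b^{k+1})$. Suppose the codes of some relations, including equality on the universe if it is used, are available on all tuples of distinct tracks of $J$. Then the same holds for every relation defined from them by a fixed first-order formula with at most $m/2$ variables and no variable repeated within an atom.*

Repeated variables can always be removed using equality and extra variables.

*Proof.* We treat the first universe. For the second, replace each $A$ by $A^+$.

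For $I\subseteq J$, the family $2A_I$ is available by $(*)$: start from $O$ and add the sets $2A_r$ one at a time.

Assign the variables to distinct tracks of $J$. For each subformula, consider the code of all assignments to the tracks of $J$ that satisfy it. We show by induction that this code is available.

For an atom, add $2A_r$ for each unused track. Boolean connectives are handled by $(*)$. If $X$ is the code for a subformula, then existential quantification on track $r$ gives
$$\big((X-2A_r)\cap2A_{J\setminus\{r\}}\big)+2A_r.$$
Here (5) shows that the intersection is exactly the projection that forgets track $r$. Two applications of $(*)$ make this family available.

Finally, intersect with $2A_I$, where $I$ is the set of tracks of the free variables. ∎

**Lemma 9.** *The successor of every core family is available.*

*Proof.* By $(*)$ and the remarks above, only equality, addition and multiplication need attention.

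Put $n=b^k$ and work in the universe $[0,bn)$. The codes of the *old* basic relations, those on $[0,n)$, are available. For $0\le c<b$, let $T_c(x,x')$ mean that $x'<n$ and $x=x'+cn$. Its code on tracks $r,s$ is the code of old equality translated by $2\hat c\,b^rN$, so it is available.

By Lemma 8, it suffices to define the three new relations from these.

*Equality.* We have $x=y$ if and only if $T_c(x,x')$ and $T_c(y,x')$ hold for some $c$ and $x'$.

*Addition.* Write $x=x'+cn$, $y=y'+c'n$ and $z=z'+c''n$. Then $x+y=z$ if and only if one of the following holds:

- $c+c'=c''$ and $x'+y'=z'$;
- $c+c'+1=c''$ and $x'+y'=z'+n$.

The last equation says that there are $t,t'<n$ with $x'+t=n-1$, $t+1=t'$ and $z'+t'=y'$. The number $n-1$ is definable as the largest old element.

*Multiplication.* We have $xy=z$ if and only if, for some $0\le c<b$, there are $y',z'$ with
$$y=by'+c,\qquad z=bz'+cx,$$
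such that either $y'=z'=0$ or the old relation $xy'=z'$ holds. For necessity, note that $xy<bn$ and $y'\ge1$ force $x,y',xy'<n$. The two displayed equations are expressed by repeated addition.

All three formulas depend only on $b$. ∎

The core, followed by the carvings in Lemma 9, satisfies (P1) and (P2).

For (P3), fix a balanced $J$ and put $\theta=2b^3$. The set $A_J+2A_{J^c}$ is a complete residue system modulo $N$ contained in $[0,\theta N)$. Put $v_c=10^{c+3}\theta$ for $0\le c\le\theta+2$, and append the families
$$X=\bigcup_c\big(A_J+(c-2v_c)N\big),\qquad Y=\bigcup_c\big(A_{J^c}+v_cN\big).$$
Both $-X$ and $Y$ consist of 3-free blocks lying within $1\%$ of positive centres whose successive ratios are $10$. So they are 3-free, by the argument used for $S_v$ in Proposition 6. Both $X$ and $Y$ are carved by (6).

The set $X+2Y$ contains $A_J+2A_{J^c}+cN$ for $0\le c\le\theta+2$. It therefore contains every integer in $[\theta N,(\theta+2)N]$, which gives (P3).

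We now have a program with $\tau_k\asymp\sqrt{N_k}$.

## 5. An output of prescribed size

Let $g(k)$ be the output of Turing machine number $e$ on the binary input $k$, if it halts within $k^{0.6}$ steps. Otherwise let $g(k)=0$.

Put $\ell=\lceil\sqrt k\,\rceil$. Divide the rows $0,\dots,k-1$, starting from row $0$, as follows:

- one *check segment* of $3m\ell$ rows for each pair of tracks $r\le s$;
- then as many *data segments* of $\ell$ rows as fit;
- then the leftover rows.

Increase $k_0$ so that, for all $k\ge k_0$, the check segments fit and $m,e\le\log k$.

A position is *free* if it lies in a data segment but not in that segment's highest row. The number of free positions is
$$\varphi(k)=mk-O(\sqrt k),\tag{7}$$
with an absolute implied constant.

For a word $\omega$ of length $mk$, define a vector $U^r(\omega)$ with one coordinate for each data segment. If the segment begins at position $j_0$, this coordinate is $\sum\hat\omega_jb^{j-j_0}$, summed over the positions of the segment on track $r$. Put $U=\sum_rU^r$.

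Call $\omega$ *valid* if:

1. outside the check segments, it vanishes except possibly at the first $\min(g(k),\varphi(k))$ free positions;
2. in the check segment for $(r,s)$, track $r$ holds the base-$b$ digits of $\langle U^r,U^s\rangle$, and all other tracks vanish.

Under condition 1, each coordinate of $U$ is less than $b^{m(\ell-1)+3}<b^{m\ell}/2$. Hence $\langle U^r,U^s\rangle\le\ell b^{2m\ell}<b^{3m\ell-1}$. So each inner product fits in its check segment and leaves the highest row empty.

Put $Z_k=\{2\operatorname{val}(\omega):\omega\text{ valid}\}$. By (5),
$$|Z_k|=b^{\min(g(k),\varphi(k))}.$$

**Lemma 10.** *$Z_k$ is 3-free.*

*Proof.* Let $x,y,z$ be valid words with $\operatorname{val}(x)+\operatorname{val}(z)=2\operatorname{val}(y)$.

Every check position that can be nonzero is followed by a position that is always zero. By Lemma 7, the first disagreement cannot lie in a check segment. So the three words have the same check digits, and therefore
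$$|U(x)|^2=|U(y)|^2=|U(z)|^2.$$

The coordinates of these vectors lie in $[0,b^{m\ell}/2)$. Comparing data segments in base $b^{m\ell}$ gives $U(x)+U(z)=2U(y)$. Three vectors in progression on a sphere are equal, so the three words have the same value. ∎

**Lemma 11.** *$Z$ is carved by available families.*

*Proof.* Validity is a conjunction of conditions, each involving at most two tracks.

Define a relation $\rho(x,y,w,r,s,m,e)$, in which $m$ and $e$ are now arguments, as follows. Let $k$ be the number of base-$b$ digits of $w$. The relation holds when $r<s<m$, $4\le m\le\log k$, $e\le\log k$, the check segments fit, and placing $x,y<b^k$ on tracks $r,s$ satisfies all validity conditions that involve only those tracks.

To decide $\rho$, simulate machine $e$ for $k^{0.6}$ steps, and accumulate three inner products one segment at a time. The latter uses integers with $O(m\sqrt k)=O(\sqrt k\log k)$ digits. So $\rho$ is decidable in polynomial time and space $O(n^{2/3})$, where $n\ge k$ is the input length.

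By Theorem B, one formula, depending only on $b$, defines $\rho$ on every initial segment. In particular, our choice of $m$ in Section 4 is not circular.

In the universe $[0,b^k)$, require $w$ to be the largest element. Fix the values of $r,s,m,e$ using the basic unary relations. The number of variables in the resulting formula is independent of these values.

For each pair $r<s$, choose a balanced set $J_{rs}$ containing both tracks. By Lemma 8, the family $Y_{rs}\subseteq2A_{J_{rs}}$ coding the assignments that violate this formula is available. For any balanced $J$, property (5) with all $\epsilon_r=2$ gives
$$\mathbb Z\setminus Z=\bigcup_{c\ne0}(2A_J+2A_{J^c}+cN)\ \cup\ \bigcup_{r<s}\big(Y_{rs}+2A_{J_{rs}^c}\big).$$
This is the required carving rule. ∎

Append these carvings and $Z$ to the program of Section 4. Its scheme does not depend on $e$, since $e$ enters only through the basic relation $x=e$. The number $k_0$ and all the sets are computable from $e$. Proposition 6 therefore gives the following.

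**Proposition 12.** *From $e$ one can compute the seed of a Stanley sequence satisfying (3) with*
$$\tau_k\asymp\sqrt{N_k}+b^{\min(g(k),\varphi(k))}.$$

## 6. Proofs of the main results

**Proof of Theorem 1.** By (7), there is an absolute integer $C_0$ such that
$$b^{\varphi(k)}\ge N_k\exp(-C_0\sqrt{\log N_k})$$
for large $k$.

Let $f$ be as in the theorem. An integer $k'=k\log_2B+O(1)$ can be computed in time polynomial in $\log k$, and tameness gives $f(N_k)\asymp f(2^{k'})$. So some machine computes an integer $\log_bf(N_k)+O(1)$ within $k^{0.6}$ steps for all large $k$.

For this machine, Proposition 12 gives $\tau_k\asymp f(N_k)$. Since $f(x)/\sqrt x$ is eventually nondecreasing, $\sum_{j\le k}\tau_j\ll f(N_k)$. Now (3) and $f(2x)=O(f(x))$ give $S(x)\asymp f(x)$. ∎

**Proof of Corollary 2.** Apply Theorem 1 to
$$\sqrt x,\qquad\sqrt{x\log x},\qquad x^{1/\alpha}(\log x)^{-\beta/\alpha},\qquad x\exp(-C_0\sqrt{\log x}),$$
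and use $S(a_n)=n+1$. ∎

**Proof of Theorem 3(a).** Suppose the limit exists. It lies in $[1,2]$, by $a_n\ge n$ and Moy's bound. Every Stanley sequence is computable, so rational approximations to $\log a_n/\log n$ form a computable sequence converging to the limit.

Conversely, let $\alpha_i\to\alpha$ be a computable sequence of rationals. We may assume $\alpha_i\in[1,2]$. On input $k$, run an enumeration of this sequence for $\lfloor\log k\rfloor$ steps. Let $\alpha'$ be the last term produced, or $2$ if there is none, and output $\lfloor mk/\alpha'\rfloor$.

Then $g(k)=(1/\alpha+o(1))mk$. Since $1/2\le1/\alpha\le1$, Proposition 12 and (7) give $\tau_k=N_k^{1/\alpha+o(1)}$. By (3), $S(x)=x^{1/\alpha+o(1)}$, and so $a_n=n^{\alpha+o(1)}$. ∎

**Proof of Theorem 3(b).** Given a Turing machine $\mathcal M$, construct a machine that, on input $k$, runs $\mathcal M$ for $\lfloor\log k\rfloor$ steps. If $\mathcal M$ has halted, it outputs an integer within $O(1)$ of $\log_b(N_k^{\log_32})$. Otherwise it outputs an integer within $O(1)$ of $\log_b\sqrt{N_k\log N_k}$. For large $k$ this takes fewer than $k^{0.6}$ steps.

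Proposition 12 computes a seed from this machine. Its Stanley sequence satisfies $a_n\asymp n^{\log_23}$ if $\mathcal M$ halts, and $a_n\asymp n^2/\log n$ otherwise. An algorithm distinguishing the two cases would solve the halting problem. ∎
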